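\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newcommand{\AP}{\mathit{AP}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pref}{\mathit{pref}}
\newcommand{\traces}{\mathit{traces}}
\newcommand{\req}{\mathit{req}}
\newcommand{\grant}{\mathit{grant}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\begin{document}

\title{Closure of Temporal Causality by Counting Prefixes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A temporal cause is a property of input sequences that explains an effect
observed on a computation. The Universal Closure Theorem of Carelli,
Finkbeiner, and Siber gives conditions under which universal quantification
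over similar computations, and hence the step from effect to cause, preserves
safety, guarantee, and recurrence. Its proof passes through the Borel hierarchy
and the Hausdorff metric. In this paper, we prove the full theorem directly
from the definitions. A one-line rule and one application of K\"onig's lemma
yield an exact identity between numbers of prefixes, and the guarantee and
recurrence statements are this identity read at the thresholds $1$ and
$\infty$. The safety statement takes a few more lines. Finally, we derive the
consequences for causes and show that, for safety, they need an assumption on
the system.
\end{abstract}

\begin{IEEEkeywords}
Counterfactual reasoning, infinite words, K\"onig's lemma, temporal hierarchy
\end{IEEEkeywords}

\section{Introduction}

Temporal causality explains a behavior of a reactive system by a property of
the inputs that the system received. Take an arbiter that issues a grant
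exactly one step after each request, and its computation
$$\{\req\}\{\req,\grant\}^\omega \enspace .$$
The cause of ``infinitely many grants'' on this computation is ``infinitely
many requests''. Cause and effect have the same form here: both ask for
something to happen again and again.

The notion is due to Coenen et al.~\cite{Coenen22}. Finkbeiner et
al.~\cite{FFMS24} showed that an input sequence belongs to the cause exactly if
the effect holds on \emph{all} traces that are at least as close to the
observed computation. Whether causes inherit the form of their effects is
therefore a question about a universal quantifier over infinite words.

\subsection{Closure Under Temporal Causality}

Carelli, Finkbeiner, and Siber~\cite{CFS25} answered this question for the
hierarchy of Manna and Pnueli~\cite{MP90}. Their main theorem concerns a
function $f$ from infinite words to sets of infinite words that meets three
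conditions on prefixes. It says that if $L$ is a safety, guarantee, or
recurrence property, then so is $\{\rho \mid f(\rho)\subseteq L\}$.

Their proof identifies the three classes with the closed, open, and
$\boldsymbol{\Pi_2}$ sets, and regards $f$ as a continuous map into the space
of compact sets with the Hausdorff metric. It lifts each class to that space,
pulls it back along $f$, and translates the result into a statement about
words. Classical facts on set-valued maps~\cite{Michael51,Berge63} offer a
shortcut: one can check that $f$ is lower and upper semicontinuous, which
settles closed and open sets, and then take countable intersections. This is
the simplest existing route we know. It still needs a compactness argument for
semicontinuity, followed by both directions of the theorem that the recurrence
properties are the $\boldsymbol{\Pi_2}$ sets~\cite{Landweber69}.

\subsection{Closure by Counting}

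Guarantee and recurrence properties are given by a set $\Phi$ of finite words,
and ask for at least one and for infinitely many prefixes in $\Phi$,
respectively. The task is to find a corresponding set $\Psi$ on the side of
$\rho$. It does not suffice to wait for moments at which all words of $f(\rho)$
are in $\Phi$: both $(ab)^\omega$ and $(ba)^\omega$ have infinitely many
prefixes ending in $a$, but never at the same length.

The task becomes easy when we ask for more. Write $\#_\Phi(\sigma)$ for the
number of prefixes of $\sigma$ in $\Phi$. We construct $\Psi$ with
$$\#_\Psi(\rho)=\min_{\sigma\in f(\rho)}\#_\Phi(\sigma)\enspace .$$
Read $\rho$ letter by letter, and increment a counter whenever the prefix read
so far forces the right-hand side to exceed the counter. Let $\Psi$ consist of
the prefixes at which this happens. By design, the counter never overshoots.
If it stops at $k$, then K\"onig's lemma finds a word in $f(\rho)$ with at most
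$k$ prefixes in $\Phi$. This is the whole argument for guarantee and
recurrence. Table~\ref{tab:steps} compares it with the two topological routes.

\begin{table}
\caption{Steps in the proof of~\cite{CFS25}, in the shortcut via
semicontinuity, and in this paper.}\label{tab:steps}
\centering
\begin{tabular}{lccc}
\toprule
\textbf{Step} & \cite{CFS25} & \textbf{Shortcut} & \textbf{Here}\\
\midrule
Compactness or K\"onig's lemma & yes & yes & yes\\
Metric space of compact sets & yes & no & no\\
Topological translation of $f$ & yes & yes & no\\
Topological translation of classes & yes & yes & no\\
Extra argument for recurrence & yes & yes & no\\
Construction of $\Psi$ & cited & cited & rule~\eqref{eq:rule}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Outline}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:causality}
recalls causes. Section~\ref{sec:closure} states and proves the theorem. The
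proof is in Section~\ref{sec:proof} and uses only the definitions and K\"onig's
lemma, whose proof we include. Section~\ref{sec:related} credits related ideas,
and Section~\ref{sec:summary} concludes. The appendix contains the
verifications needed to apply the theorem to causes.

\section{Preliminaries}\label{sec:prelim}

We mostly keep the notation of~\cite{CFS25}.

\subsection{Words and Properties}

Alphabets may be infinite. The finite and infinite words over $\Sigma$ form the
sets $\Sigma^*$ and $\Sigma^\omega$. For a word $w=w_0w_1\ldots$, we write
$w_{(n)}$ for its first $n$ letters and $\pref(w)$ for the set of its finite
prefixes. This set contains the empty word, and also $w$ if $w$ is finite. For
$L\subseteq\Sigma^\omega$, let $\pref_n(L):=\{\sigma_{(n)}\mid\sigma\in L\}$
and $\pref(L):=\bigcup_{n\in\NN}\pref_n(L)$. For $\Phi\subseteq\Sigma^*$ and a
finite or infinite word $w$, let
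$$\#_\Phi(w):=|\pref(w)\cap\Phi|\in\NN\cup\{\infty\}\enspace .$$

\begin{definition}[Manna and Pnueli~\cite{MP90}]\label{def:classes}
Each $\Phi\subseteq\Sigma^*$ defines
\begin{itemize}
\item the \textbf{safety property}
  $\{\sigma\in\Sigma^\omega\mid\pref(\sigma)\subseteq\Phi\}$,
\item the \textbf{guarantee property}
  $\{\sigma\in\Sigma^\omega\mid\#_\Phi(\sigma)\geq1\}$,
\item the \textbf{recurrence property}
  $\{\sigma\in\Sigma^\omega\mid\#_\Phi(\sigma)=\infty\}$.
\end{itemize}
The three classes consist of the languages that arise in this way.
\end{definition}

\subsection{Trees}

A \emph{tree} is a set of finite words that contains all prefixes of its
members. Its words of length $n$ form its $n$-th \emph{level}.

\begin{lemma}[K\"onig~\cite{Koenig27}]\label{lem:koenig}
If every level of a tree $T$ is finite and nonempty, then
$\pref(\tau)\subseteq T$ for some infinite word~$\tau$.
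\end{lemma}

\begin{proof}
The empty word has infinitely many extensions in $T$. If a word has infinitely
many extensions in $T$, then so does one of its finitely many one-letter
extensions in $T$. Repeating this step spells out $\tau$.
\end{proof}

\subsection{Systems}

Let $\AP$ be the disjoint union of finite sets $I$ of inputs and $O$ of
outputs. A \emph{system} $\TT=(S,s_0,\AP,\delta,l)$ has a finite state set $S$,
an initial state $s_0$, transitions $\delta:S\times2^I\to2^S$, and labels
$l:S\to2^O$. A sequence of states $s_1s_2\ldots$ \emph{produces} a word $w$
over $2^\AP$ of the same length if $s_{j+1}\in\delta(s_j,w_j\cap I)$ and
$w_j\cap O=l(s_{j+1})$ at all positions $j$ of $w$. The infinite words so
produced form $\traces(\TT)$, and $\sigma|_I$ is the input sequence of
$\sigma$. We call $\TT$ \emph{input-enabled} if $\delta$ never takes the
value~$\emptyset$.

\section{Temporal Causality}\label{sec:causality}

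This section is needed only for the application. Fix a system $\TT$, an
observed trace $\pi\in\traces(\TT)$, and an effect $E\subseteq(2^\AP)^\omega$.
We use the \emph{subset similarity relation}: $\sigma\leq_\pi\rho$ means that,
at each position, every input on which $\sigma$ differs from $\pi$ is one on
which $\rho$ differs from $\pi$.

\begin{definition}[Temporal Cause~\cite{FFMS24,CFS25}]\label{def:cause}
A \textbf{cause} of $E$ on $\pi$ in $\TT$ is a set $C\subseteq(2^I)^\omega$
that is minimal under inclusion subject to two conditions:
\begin{itemize}
\item \textbf{SAT:} $\pi|_I\in C$, and every trace with input sequence $\pi|_I$
  lies in $E$.
\item \textbf{CF:} For each input sequence $\rho\notin C$, some trace
  $\sigma\leq_\pi\rho$ lies outside $E$.
\end{itemize}
\end{definition}

For $\rho\in(2^I)^\omega$, put
$$f_\pi(\rho):=\{\sigma\in\traces(\TT)\mid\sigma\leq_\pi\rho\}\enspace .$$
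The following description of causes is reproved in the appendix.

\begin{lemma}[Finkbeiner et al.~\cite{FFMS24}]\label{lem:cause}
Let $D:=\{\rho\mid f_\pi(\rho)\subseteq E\}$. If $\pi|_I\in D$, then $D$ is the
unique cause of $E$ on $\pi$. Otherwise there is no cause.
\end{lemma}

\begin{example}\label{ex:arbiter}
For the arbiter and the computation from the introduction, $f_\pi(\rho)$
consists of the traces that have a request wherever $\rho$ has one. The least
number of grants on such a trace is the number of requests in $\rho$. So all of
them have infinitely many grants iff $\rho$ has infinitely many requests.
\end{example}

\section{Closure Under Causal Inference}\label{sec:closure}

The set $D$ is an instance of a general construction. The \emph{universal
preimage} of $L\subseteq\Sigma_2^\omega$ under
$f:\Sigma_1^\omega\to\mathcal{P}(\Sigma_2^\omega)$ is
$$f_U^{-1}(L):=\{\rho\in\Sigma_1^\omega\mid f(\rho)\subseteq L\}\enspace .$$
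We state the closure theorem for this operation in Section~\ref{sec:statement}
and prove it in Section~\ref{sec:proof}. Section~\ref{sec:blocking} marks a
limit of its application to causes.

\subsection{Linguistic Formulation}\label{sec:statement}

The hypotheses say that each level of the tree $\pref(f(\rho))$ is determined
by a finite part of $\rho$, that the infinite branches of this tree lie in
$f(\rho)$, and that its levels are finite.

\begin{definition}[Carelli et al.~\cite{CFS25}]\label{def:prefix}
We call $f:\Sigma_1^\omega\to\mathcal{P}(\Sigma_2^\omega)$
\begin{itemize}
\item \textbf{prefix-continuous} if for all $\rho$ and $n$ there is an $m$ with
  $\pref_n(f(\rho'))=\pref_n(f(\rho))$ for all
  $\rho'\in\rho_{(m)}\Sigma_1^\omega$;
\item \textbf{prefix-closed} if $\pref(\sigma)\subseteq\pref(f(\rho))$ implies
  $\sigma\in f(\rho)$, for all $\rho$ and all $\sigma\in\Sigma_2^\omega$;
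\item \textbf{prefix-compact} if all sets $\pref_n(f(\rho))$ are finite.
\end{itemize}
\end{definition}

If some $m$ works in the first condition, then so does every larger one.

\begin{theorem}[Universal Closure~{\cite[Thm.~1]{CFS25}}]\label{thm:main}
For arbitrary alphabets $\Sigma_1,\Sigma_2$, let
$f:\Sigma_1^\omega\to\mathcal{P}(\Sigma_2^\omega)$ be prefix-continuous,
prefix-closed, and prefix-compact. Then $f_U^{-1}$ maps
\begin{enumerate}
\item safety properties to safety properties,
\item guarantee properties to guarantee properties,
\item recurrence properties to recurrence properties.
\end{enumerate}
\end{theorem}

The next two statements apply the theorem to causes and are proved in the
appendix. They correspond to Proposition~1 and Corollary~1 of~\cite{CFS25},
with input-enabledness added where Section~\ref{sec:blocking} shows that an
assumption is needed.

\begin{proposition}\label{prop:subset}
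If $\TT$ is input-enabled, then $f_\pi$ is prefix-continuous, prefix-closed,
and prefix-compact.
\end{proposition}

\begin{corollary}[Causality Closure]\label{cor:cause}
In every system, the cause of a guarantee effect is a guarantee property, and
the cause of a recurrence effect is a recurrence property. In every
input-enabled system, the cause of a safety effect is a safety property.
\end{corollary}

\subsection{Proof via Counting}\label{sec:proof}

Let $f$ be as in Theorem~\ref{thm:main}. We use the convention
$\min\emptyset=\infty$.

\begin{lemma}[Counting]\label{lem:count}
For every $\Phi\subseteq\Sigma_2^*$ there is a $\Psi\subseteq\Sigma_1^*$ such
that, for all $\rho\in\Sigma_1^\omega$,
\begin{equation}\label{eq:count}
\#_\Psi(\rho)=\min_{\sigma\in f(\rho)}\#_\Phi(\sigma)\enspace .
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu(\rho)$ for the right-hand side. Define $\Psi$ by induction on
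length: if $u\in\Sigma_1^*$ has exactly $j$ proper prefixes in $\Psi$, then
\begin{equation}\label{eq:rule}
u\in\Psi\ :\Longleftrightarrow\
\mu(\rho')>j\text{ for all }\rho'\in u\Sigma_1^\omega\enspace .
\end{equation}

\emph{The first direction:} $\#_\Psi(\rho)\leq\mu(\rho)$. If $\rho$ has a
$(j+1)$-st prefix in $\Psi$, then~\eqref{eq:rule} for this prefix and
$\rho'=\rho$ gives $\mu(\rho)\geq j+1$.

\smallskip
\emph{The second direction:} $\mu(\rho)\leq\#_\Psi(\rho)$. We may assume that
$k:=\#_\Psi(\rho)$ is finite. The tree
$$T:=\{v\in\pref(f(\rho))\mid\#_\Phi(v)\leq k\}$$
has finite levels by prefix-compactness. To see that level $n$ is nonempty,
take $m$ from prefix-continuity, so large that $\rho_{(m)}\notin\Psi$. Since
$\rho_{(m)}$ has at most $k$ proper prefixes in $\Psi$, rule~\eqref{eq:rule}
yields $\rho'\in\rho_{(m)}\Sigma_1^\omega$ and $\sigma\in f(\rho')$ with
$\#_\Phi(\sigma)\leq k$. Then
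$\sigma_{(n)}\in\pref_n(f(\rho'))=\pref_n(f(\rho))$, so $\sigma_{(n)}\in T$.

Lemma~\ref{lem:koenig} now gives $\tau$ with $\pref(\tau)\subseteq T$. We have
$\tau\in f(\rho)$ because $f$ is prefix-closed, and $\#_\Phi(\tau)\leq k$
because this bound holds for every prefix of $\tau$. Hence $\mu(\rho)\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi$ define $L$ as in Definition~\ref{def:classes}, and let
$C:=f_U^{-1}(L)$.

\emph{1)}: Here $C=\{\rho\mid\pref(f(\rho))\subseteq\Phi\}$. We show that $C$
is the safety property defined by $\pref(C)$. Every $\rho\in C$ satisfies
$\pref(\rho)\subseteq\pref(C)$. Conversely, suppose that
$\pref(\rho)\subseteq\pref(C)$. Given $n$, take $m$ from prefix-continuity and
a word $\rho'\in C$ that extends $\rho_{(m)}$. Then
$\pref_n(f(\rho))=\pref_n(f(\rho'))\subseteq\Phi$. As $n$ was arbitrary,
$\rho\in C$.

\emph{2) and 3)}: Here $L=\{\sigma\mid\#_\Phi(\sigma)\geq k\}$ with $k=1$ and
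$k=\infty$, respectively. By~\eqref{eq:count},
$C=\{\rho\mid\#_\Psi(\rho)\geq k\}$.
\end{proof}

\begin{example}
In Example~\ref{ex:arbiter}, let $\Phi$ consist of the words whose last letter
contains $\grant$. The least value of $\mu$ on the extensions of $u$ is the
number of requests in $u$. By induction, rule~\eqref{eq:rule} selects exactly
the words whose last letter contains $\req$.
\end{example}

\begin{remark}
The proof allows $f(\rho)=\emptyset$ without a case distinction. It also
separates the hypotheses. Safety uses only the inclusion
$\pref_n(f(\rho))\subseteq\pref_n(f(\rho'))$ from prefix-continuity. Guarantee
and recurrence use only the reverse inclusion and the other two conditions.
\end{remark}

\subsection{Missing transitions and non-closure of safety}\label{sec:blocking}

The system model of~\cite{CFS25} permits $\delta(s,A)=\emptyset$. For such
systems, the safety part of Corollary~\ref{cor:cause} can fail, and with it the
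conclusion of Proposition~\ref{prop:subset}. Theorem~\ref{thm:main} is not
affected.

\begin{proposition}
There is a system in which a safety effect has a cause that is not a safety
property.
\end{proposition}

\begin{proof}
Let $I=\{i\}$ and $O=\emptyset$. On the input $\emptyset$, the initial state
moves to a state that loops on both inputs. On $\{i\}$, it moves to a state
that loops on $\{i\}$ and has no successor on $\emptyset$. Let
$\pi=\emptyset^\omega$, and let $E$ be the safety property ``the first letter
is $\emptyset$''. The only trace outside $E$ is $\{i\}^\omega$, and
$\{i\}^\omega\leq_\pi\rho$ holds only for $\rho=\{i\}^\omega$. By
Lemma~\ref{lem:cause}, the cause is $(2^I)^\omega\setminus\{\{i\}^\omega\}$.
Every finite word is a prefix of a member of this set, so the only safety
property containing it is $(2^I)^\omega$.
\end{proof}

\section{Related Work}\label{sec:related}

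\paragraph*{Methodology}
Lemma~\ref{lem:count} has classical relatives. In topological terms, it implies
that $\mu$ is lower semicontinuous, which is an instance of one half of Berge's
maximum theorem~\cite{Berge63}. Bounding a quantity by its infimum over all
continuations of the current prefix is a standard device in quantitative
monitoring~\cite{HS21,HMS23}. Marking the prefixes at which a bound improves is
the idea behind the proof that $\boldsymbol{\Pi_2}$ sets are recurrence
properties; see Landweber~\cite{Landweber69} and the version with an explicit
counter by Bouyer, Le Roux, and Thomasset~\cite{BLT22}. Rule~\eqref{eq:rule}
adapts this idea. For finite automata, the breakpoint construction of Miyano
and Hayashi~\cite{MH84} similarly waits until all runs have made progress. Our
contribution is to aim at the exact identity~\eqref{eq:count} and to let the
rule compare $\mu$ with the number of earlier marks. A single tree argument
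then verifies the construction for two classes at once, with no decomposition
into open sets.

\paragraph*{Causality}
Closure under causal inference was shown by Beutner et al.~\cite{BFFS23} for
formulas whose only temporal operator is ``next'', and by Finkbeiner et
al.~\cite{FFMS24} for $\omega$-regular properties. The formulation through
universal preimages, Definition~\ref{def:prefix}, Theorem~\ref{thm:main}, and
its application to causes are due to Carelli et al.~\cite{CFS25}. They also
show that obligation and persistence are not closed, and they bound the size of
automata for causes. We do not revisit those results. In particular, we do not
claim that $\Psi$ is regular when $\Phi$ is.

\section{Summary \& Conclusion}\label{sec:summary}

We have reproved the Universal Closure Theorem, for arbitrary alphabets and
under its original hypotheses, without leaving the setting of words and
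prefixes.
\begin{enumerate}
\item Guarantee and recurrence follow from one counting identity, which rests
  on one rule and K\"onig's lemma.
\item Safety follows from prefix-continuity alone.
\item For causes under subset similarity, guarantee and recurrence are
  preserved in all systems. Safety is preserved in input-enabled systems, but
  not in all systems.
\end{enumerate}
The identity gives slightly more than the theorem: the same set $\Psi$
describes the universal preimage of ``at least $k$ prefixes in $\Phi$'' for
every $k\in\NN\cup\{\infty\}$.

\appendix

\subsection{Detailed Proofs}

These proofs concern the application to causes. Theorem~\ref{thm:main} does not
depend on them.

\begin{proof}[Proof of Lemma~\ref{lem:cause}]
Condition CF says exactly that $D\subseteq C$. The set $f_\pi(\pi|_I)$ consists
of the traces with input sequence $\pi|_I$, so SAT says exactly that
$\pi|_I\in C\cap D$. If $\pi|_I\notin D$, no set satisfies SAT. Otherwise, the
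sets satisfying both conditions are the supersets of $D$, and $D$ is the only
minimal one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subset}]
The function is prefix-compact because $2^\AP$ is finite.

To see that it is prefix-closed, let
$\pref(\sigma)\subseteq\pref(f_\pi(\rho))$. The relation $\leq_\pi$ is checked
position by position, so $\sigma\leq_\pi\rho$. The finite state sequences that
produce prefixes of $\sigma$ form a tree with finite, nonempty levels. By
Lemma~\ref{lem:koenig}, some infinite state sequence produces $\sigma$. Hence
$\sigma\in f_\pi(\rho)$.

For prefix-continuity, take $m=n$. Let $\rho'_{(n)}=\rho_{(n)}$ and
$\sigma\in f_\pi(\rho)$. Follow a state sequence that produces $\sigma$ for $n$
steps, and from position $n$ on supply the inputs of $\pi$. This is possible
because $\TT$ is input-enabled, and it yields a trace $\sigma'$ with
$\sigma'_{(n)}=\sigma_{(n)}$. The inputs of $\sigma'$ differ from those of
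$\pi$ only before position $n$, where $\sigma'$ agrees with $\sigma$ and
$\rho'$ agrees with $\rho$. So $\sigma'\in f_\pi(\rho')$. Thus
$\pref_n(f_\pi(\rho))\subseteq\pref_n(f_\pi(\rho'))$, and equality follows by
symmetry.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cause}]
By Lemma~\ref{lem:cause}, a cause equals the universal preimage $D$ of $E$
under $f_\pi$. For input-enabled systems, all three claims therefore follow
from Proposition~\ref{prop:subset} and Theorem~\ref{thm:main}.

Now let $\TT$ be arbitrary, and let $E=\{\sigma\mid\#_\Phi(\sigma)\geq k\}$
with $k\in\{1,\infty\}$. Add a fresh output $d$ and a state labeled $\{d\}$
that loops on every input, and make this state the successor wherever $\delta$
is empty. The resulting system $\TT'$ is input-enabled, and its traces without
$d$ are exactly the traces of $\TT$. Let $\Phi'$ consist of $\Phi$ and all
finite words in which $d$ occurs, and let
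$E':=\{\sigma\mid\#_{\Phi'}(\sigma)\geq k\}$. Then $E'$ contains every infinite
word in which $d$ occurs and agrees with $E$ on all others. Replacing $(\TT,E)$
by $(\TT',E')$ thus changes neither $D$ nor the threshold $k$, and the
input-enabled case applies.
\end{proof}

\end{document}
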